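\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.5cm]{geometry}
\begin{document}

\begin{center}
{\large\bf Realistic Masses and Mixings from $Q_6$-Invariant Couplings\\
in a Non-minimal SUSY $SU(5)$ Model}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the flavour sector of the renormalizable SUSY $SU(5)\otimes Q_6$ model of
G\'omez-Izquierdo, Gonz\'alez-Canales and Mondrag\'on for arbitrary complex vacuum
expectation values. The original analysis gave $\theta_{13}\simeq3.4^\circ$ and an inverted
spectrum when $Q_6$ was respected, and reached the measured angle only by splitting the
right-handed neutrino doublet by hand. It also fitted down quarks and charged leptons
separately, although $SU(5)$ makes them share two matrix elements. We impose both symmetries
and derive necessary and sufficient conditions for a set of masses and mixings to be
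realized. These exclude the earlier lepton fits and leave a different region, where the
left-handed tau lies in the flavour doublet and $m_b/m_\tau>1.21$ at the unification scale.
There, with no new field, we give an explicit point that reproduces the mass ratios in each
charged sector, the full CKM matrix and the current best fit of all six oscillation
parameters, with normal ordering and $\sum m_\nu=0.066$~eV. Its value $m_b/m_\tau=1.30$ needs
a threshold correction of about $-40\%$. If two invariant dimension-five operators are
admitted, the same point works with no threshold correction.
\end{abstract}

\section{Introduction}

The Standard Model accommodates fermion masses and mixings but does not relate them. Texture
zeros are an old way to obtain such relations. The Fritzsch texture~\cite{Fritzsch} is too
restrictive for present data, whereas its Nearest Neighbour Interaction (NNI)
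generalization~\cite{NNI} describes the quarks well once the $23$ and $32$ entries of the down
matrix differ~\cite{RRRV,BB}.

The group $Q_6$ produces NNI matrices from renormalizable couplings~\cite{BK}. It has been
studied mostly without grand unification~\cite{BKK,AL}. In $SU(5)$, NNI matrices have also
been derived from a $Z_4$ symmetry~\cite{ES}, but the quark and lepton matrices were then
treated as independent in the fit.

G\'omez-Izquierdo, Gonz\'alez-Canales and Mondrag\'on~\cite{GGM} combined $Q_6$ with
renormalizable SUSY $SU(5)$. They took equal vacuum expectation values (vev's) for the two
members of each Higgs flavour doublet. With the degenerate pair of right-handed neutrinos
(RHN's) that $Q_6$ demands, they found an inverted spectrum and $\theta_{13}=3.38^\circ$. This
angle is excluded, and the inverted ordering is now disfavoured at $3.9\sigma$~\cite{global}.
To fit the data they gave the two RHN's different masses, which breaks $Q_6$ explicitly. In
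both cases they left aside the $SU(5)$ relations between down quarks and charged leptons. As
far as we know, no solution respecting both symmetries has been given since.

In this paper we find one, and we characterize all of them. The results are as follows.
\begin{itemize}
\item The $SU(5)$ relations force the $33$ entry of the charged lepton matrix below
$0.027\,m_\tau$, unless threshold corrections more than halve the down quark masses. This
excludes both lepton fits of Ref.~\cite{GGM}, whatever the RHN masses are.
\item The CKM matrix is realized if and only if two real equations hold, Eq.~(\ref{ckm}). For
central values of the data they imply $m_b/m_\tau>1.21$ at the unification scale.
\item The neutrino data are realized with degenerate RHN's if and only if two complex
equations hold, Eq.~(\ref{nucond}). The ratio $\langle H^u_2\rangle/\langle H^u_1\rangle$
cannot be real.
\item All the conditions can be met at once, with normal ordering and
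$\theta_{13}=8.56^\circ$.
\end{itemize}

Some ingredients have appeared before. Complex vev's of the flavour doublets, different for
$H^u$ and $H^d$, were used for the quarks in a non-unified $Q_6$ model~\cite{BKK}. A
left-handed tau inside a flavour doublet occurs in the $S_3$ model of Ref.~\cite{S3}. That
lopsided $SU(5)$ matrices shift $m_b/m_\tau$ is discussed in Ref.~\cite{BD}, and zeros of the
inverse neutrino mass matrix in Ref.~\cite{Lavoura}.

Section 2 presents the model and its mass matrices for a general vacuum. Section 3 derives
the conditions and their consequences. Section 4 gives the explicit solution, and Section 5
discusses what remains open. The invariants and the see-saw algebra are in the appendices.

\section{SUSY $SU(5)\otimes Q_6$ model with a general vacuum}

We keep the fields of Ref.~\cite{GGM}, shown in Table~\ref{fields}, and we assume $R$-parity.

\begin{table}[ht]
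\centering\small
\begin{tabular}{c|cccccc|ccccc}\hline\hline
 & $F$ & $F_3$ & $T$ & $T_3$ & $N$ & $N_3$ & $H^{u},H^d$ & $H_3^{u},H_3^d$ &
 $H_{45},H_{\overline{45}}$ & $Y_B$ & $\Phi$\\ \hline
$SU(5)$ & $\bar 5$ & $\bar 5$ & $10$ & $10$ & $1$ & $1$ & $5,\bar5$ & $5,\bar5$ &
 $45,\overline{45}$ & $1$ & $24$\\
$Q_6$ & $2_2$ & $1_{-,3}$ & $2_2$ & $1_{-,3}$ & $2_2$ & $1_{-,1}$ & $2_1$ & $1_{+,2}$ &
 $1_{+,2}$ & $1_{+,2}$ & $1_{+,0}$\\ \hline\hline
\end{tabular}
\caption{Field content. Here $F=(F_1,F_2)$, and likewise for $T$, $N$ and $H^{u,d}$.}
\label{fields}
\end{table}

For two flavour doublets write $X\cdot Y=X_1Y_1+X_2Y_2$ and $X\times Y=X_1Y_2-X_2Y_1$, without
complex conjugation, and put $h^{u,d}=(H^{u,d}_1,-H^{u,d}_2)$. The most general renormalizable
matter superpotential is (Appendix~A)
\begin{align}
W={}&(F\times T)(y_1^dH_3^d+Y_1H_{\overline{45}})+F_3T_3(y_4^dH_3^d+Y_2H_{\overline{45}})
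 +y_2^d(F\cdot h^d)T_3+y_3^dF_3(T\cdot h^d)\nonumber\\
&+\tilde Y_1(T\times T)H_{45}+y^u(T\cdot h^u)T_3+y_4^uT_3T_3H_3^u\nonumber\\
&+y_1^n(N\times F)H_3^u+y_2^n(N\cdot h^u)F_3+y_3^nN_3(F\times h^u)
 +\tfrac12M_1\,N\cdot N+\tfrac12y^mY_BN_3^2 .\label{W}
\end{align}
The couplings are complex, and the mass terms of $N_1$ and $N_2$ are equal. As in
Ref.~\cite{GGM}, the vev's are inputs, but we do not restrict them. We write
$\langle h^u\rangle=v_un_u$ and $\langle h^d\rangle=v_dn_d$, with arbitrary unit vectors
$n_u,n_d\in\mathbb C^2$.

To a unit vector $n$ we associate
\begin{equation}
G(n)=\begin{pmatrix}\bar n_2&-\bar n_1\\ n_1&n_2\end{pmatrix}\in SU(2).
\end{equation}
The rotation $X\to G(n)X$ preserves $X\times Y$ and makes $X\cdot n$ the second component. We
use $G(n_u)$ for up quarks and neutrinos, and $G(n_d)$ for down quarks and charged leptons.
Every charged fermion matrix then takes the NNI form
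\begin{equation}
\mathcal N(A,B,C,D)=\begin{pmatrix}0&A&0\\-A&0&B\\0&C&D\end{pmatrix},
\end{equation}
where columns label the left-handed fields. Explicitly,
\begin{equation}
{\bf M}_u=\mathcal N(A_u,B_u,B_u,D_u),\quad
{\bf M}_d=\mathcal N(A_d,B,C,D_d),\quad
{\bf M}_\ell=\mathcal N(A_\ell,C,B,D_\ell),\label{M}
\end{equation}
with $B=y_2^dv_d$, $C=y_3^dv_d$ and
\begin{align}
A_d&=y_1^d\langle H_3^d\rangle+2Y_1v_{\overline{45}},&
A_\ell&=-y_1^d\langle H_3^d\rangle+6Y_1v_{\overline{45}},\nonumber\\
D_d&=y_4^d\langle H_3^d\rangle+2Y_2v_{\overline{45}},&
D_\ell&=y_4^d\langle H_3^d\rangle-6Y_2v_{\overline{45}}.\label{AD}
\end{align}
The nine parameters in Eq.~(\ref{M}) are independent complex numbers. The $\overline{45}$ is a
flavour singlet, so it does not enter $B$ or $C$. \emph{These two entries are common to
${\bf M}_d$ and ${\bf M}_\ell$.} This is the relation that was not imposed in the fits of
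Ref.~\cite{GGM}.

Two angles describe the vacuum. The first measures the mismatch between the two bases,
\begin{equation}
Z=G(n_u)G(n_d)^\dagger,\qquad \cos\psi=|Z_{11}|=|n_u^\dagger n_d| .
\end{equation}
For the second, choose the phase of $v_u$ so that $n_u\cdot n_u\ge0$. Then
\begin{equation}
n_u=e\cos\chi+i\,e'\sin\chi,\qquad |\chi|\le\pi/4,\label{chi}
\end{equation}
where $e,e'$ are real orthonormal vectors with $e\times e'=1$. The vacuum of Ref.~\cite{GGM}
has $\psi=\chi=0$.

Let $(q,p,f)=(F\times\bar n_u,\,F\cdot n_u,\,F_3)$ denote the light neutrino fields in the
$n_u$ basis. For $|\chi|<\pi/4$ the type I see-saw gives (Appendix~B)
\begin{equation}
\nu^T{\bf M}_\nu\nu=\lambda\,(p^2+g^2)+\lambda'x^2,\qquad
x=q\cos2\chi+i\,p\sin2\chi,\qquad g=x+\kappa f,\label{Mnu}
\end{equation}
where $\lambda$, $\lambda'$ and $\kappa$ are free complex parameters.

\section{Masses and mixings with the $SU(5)$ relations imposed}

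We use the following central values at $2\times10^{16}$~GeV. They correspond to MSSM running
with $\tan\beta=10$, $M_{\rm SUSY}=10$~TeV and no threshold corrections:
\begin{equation}
\begin{array}{lll}
m_u/m_c=2.014\times10^{-3},& m_d/m_s=0.0500,& m_e/m_\mu=4.7468\times10^{-3},\\
m_c/m_t=2.836\times10^{-3},& m_s/m_b=0.01831,& m_\mu/m_\tau=0.058609,\\
\theta^q_{12}=0.2270,&\theta^q_{13}=0.00344,&\\
\theta^q_{23}=0.0390,&\delta^q=1.139,& m_\tau/m_b=1.327 .
\end{array}\label{data}
\end{equation}
The first three rows are listed in Table~4 of Ref.~\cite{FM}. The last row follows from
Eqs.~(4.5), (2.5) and (4.3) of Ref.~\cite{AHS}.

A family-universal supersymmetric threshold correction $\eta$ to the down quark masses divides
their high-scale values by $1+\eta$. In the approximation of Ref.~\cite{AHS}, it changes only
$m_\tau/m_b$ in Eq.~(\ref{data}). Hence
\begin{equation}
\frac{m_b}{m_\tau}=\frac{0.754}{1+\eta},\qquad
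\rho\equiv\frac{m_sm_b}{m_\mu m_\tau}=\frac{0.177}{(1+\eta)^2}.\label{eta}
\end{equation}
Throughout we assume $\rho\le0.8$. This means $m_b\le1.61\,m_\tau$ and covers all
$\eta\ge-0.52$.

\subsection{Quark and lepton masses}

The matrix ${\bf H}=\mathcal N^\dagger\mathcal N$ has $H_{12}=0$, $H_{13}=-\bar AB$ and
$H_{23}=\bar CD$. Let ${\bf U}^\dagger{\bf H}{\bf U}={\rm diag}(m_1^2,m_2^2,m_3^2)$. By
changing the phases of $A$ and $D$ we can give $H_{13}$ and $H_{23}$ any phases. Therefore
\emph{the row phases of ${\bf U}_u$, ${\bf U}_d$ and ${\bf U}_\ell$ can be chosen freely and
independently}. From now on $A,B,C,D$ denote moduli.

The characteristic polynomial of ${\bf H}$ gives the known relations~\cite{NNI,BB}
\begin{align}
\Sigma&\equiv m_1^2+m_2^2+m_3^2=2A^2+B^2+C^2+D^2,\nonumber\\
E&\equiv m_1^2m_2^2+m_1^2m_3^2+m_2^2m_3^2=(A^2+B^2)(A^2+C^2)+2A^2D^2,\label{inv}\\
\Pi&\equiv m_1m_2m_3=A^2D .\nonumber
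\end{align}
The upper-left block of ${\bf H}$ is ${\rm diag}(A^2,A^2+C^2)$, so interlacing gives
\begin{equation}
m_1^2\le A^2\le m_2^2\le A^2+C^2 .\label{interlace}
\end{equation}
The residues of $[(m^2-{\bf H})^{-1}]_{33}$ fix the moduli in the third row of ${\bf U}$,
\begin{equation}
|U_{3j}|^2=\frac{(m_j^2-A^2)(m_j^2-A^2-C^2)}{\prod_{k\ne j}(m_j^2-m_k^2)} .\label{row3}
\end{equation}
The eigenvalue equation then gives the other two rows, up to a phase for each:
\begin{equation}
U_{1j}=\frac{AB\,U_{3j}}{m_j^2-A^2},\qquad
U_{2j}=\frac{CD\,U_{3j}}{m_j^2-A^2-C^2}.\label{rows}
\end{equation}

The matrix ${\bf M}_u$ can be rephased to a real symmetric Fritzsch matrix. Its eigenvalues
$l_i$ obey $D_u=l_1+l_2+l_3$, $A_u^2D_u=-l_1l_2l_3$ and
$B_u^2D_u=-(l_1+l_2)(l_1+l_3)(l_2+l_3)$. Positivity selects $l_i=(m_u,-m_c,m_t)$, so the
solution is unique. With Eq.~(\ref{data}), the moduli $u_i=|({\bf U}_u)_{3i}|$ are
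\begin{equation}
(u_1,u_2,u_3)=(0.002389,\ 0.053072,\ 0.998588).\label{u}
\end{equation}

For down quarks and charged leptons, Eq.~(\ref{inv}) gives six equations for the six moduli
$A_d,D_d,A_\ell,D_\ell,B,C$. Set $m_\tau=1$. The product $BC$ is the modulus of a $2\times2$
minor of ${\bf M}_d$, so $BC\le m_sm_b=\rho\,m_\mu$. Then
\[
m_\mu^2\le E_\ell=B^2C^2+A_\ell^2(A_\ell^2+B^2+C^2+2D_\ell^2)
\le\rho^2m_\mu^2+2A_\ell^2\Sigma_\ell .
\]
Since $A_\ell^2D_\ell=m_em_\mu$, it follows that
\begin{equation}
\frac{D_\ell}{m_\tau}\le\frac{2\Sigma_\ell}{1-\rho^2}\,\frac{m_e}{m_\mu}<0.027 .\label{Dl}
\end{equation}
The lepton fits of Ref.~\cite{GGM} have $D_\ell>0.5\,m_\tau$. By Eq.~(\ref{Dl}) they would need
$\rho>0.99$, against $\rho=0.177$ at $\eta=0$. The argument involves neither the direction of
the vev's nor the neutrino sector.

The numbers $A_\ell^2+B^2$ and $A_\ell^2+C^2$ have sum $\Sigma_\ell-D_\ell^2>1.0027$ and product
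at most $E_\ell<0.003436$. They therefore differ by more than $0.9958$, which gives
\begin{equation}
\max(B,C)>0.997\,m_\tau,\qquad A_\ell^2+\max(B,C)^2>0.9992\,m_\tau^2 .\label{big}
\end{equation}
No entry of ${\bf M}_d$ exceeds $m_b$. Thus $m_b>0.997\,m_\tau$, and the renormalizable model
has no solution at $\eta=0$.

\subsection{Quark and lepton mixings}

\subsubsection{The CKM matrix}

The quark mixing matrix is ${\bf V}={\bf U}_u^\dagger(Z\oplus1){\bf U}_d$. Let
$d_j=|({\bf U}_d)_{3j}|$, as given by Eq.~(\ref{row3}). We claim that \emph{a unitary matrix
${\bf V}$ is realized if and only if there are phases $\alpha_1,\alpha_2$ such that}
\begin{equation}
|z_1|=d_1,\qquad |z_2|=d_2,\qquad
z_j\equiv u_1e^{i\alpha_1}V_{1j}+u_2e^{i\alpha_2}V_{2j}+u_3V_{3j}.\label{ckm}
\end{equation}
Necessity is the third row of ${\bf U}_u{\bf V}=(Z\oplus1){\bf U}_d$.

For sufficiency, note that $|z_3|=d_3$ by unitarity. Choose the phases of the mass eigenstates
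so that the third rows of ${\bf U}_u$ and ${\bf U}_d$ are
$(u_1e^{i\alpha_1},u_2e^{i\alpha_2},u_3)$ and $(z_1,z_2,z_3)$. The unitary matrix
${\bf U}_u{\bf V}{\bf U}_d^\dagger$ then has third row $(0,0,1)$, so it equals $Z'\oplus1$ with
$Z'\in U(2)$. Two $U(2)$ matrices whose $11$ entries have equal moduli differ only by row and
column phases, and these are at our disposal. Hence ${\bf V}$ is obtained in every vacuum with
\begin{equation}
\sin\psi=\big|({\bf U}_u{\bf V}{\bf U}_d^\dagger)_{21}\big| .\label{psi}
\end{equation}

We draw three consequences. In them, the angle between unit vectors $a,b$ means
$\arccos|a^\dagger b|$, which obeys the triangle inequality.

\paragraph{The tau lies in the flavour doublet.}
Eq.~(\ref{ckm}) gives $\arccos d_3\le\arccos u_3+\arccos|V_{tb}|<0.093$. Therefore
\[
C^2\le({\bf H}_d)_{22}\le m_s^2+m_b^2(1-d_3^2)<(0.1\,m_b)^2 ,
\]
and the large entry in Eq.~(\ref{big}) is $B$. In the lepton sector,
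\[
0.9992\,m_\tau^2<({\bf H}_\ell)_{22}\le m_\mu^2+(m_\tau^2-m_\mu^2)\,|({\bf U}_\ell)_{23}|^2 .
\]
So the left-handed tau is within an angle $0.03$ of the doublet component $F\cdot n_d$. The
singlet $F_3$ is essentially a mixture of the electron and the muon.

\paragraph{A lower bound on $m_b/m_\tau$.}
Eq.~(\ref{ckm}) requires $d_2\ge u_2|V_{cs}|-u_3|V_{ts}|-u_1|V_{us}|>0.01286$.
Eqs.~(\ref{interlace}) and (\ref{row3}) give $A_d^2+C^2\ge m_s^2+d_2^2(m_b^2-m_s^2)$, and
Eq.~(\ref{inv}) gives $B^2(A_d^2+C^2)\le E_d$. Together they imply
\begin{equation}
\frac{m_b^2}{B^2}\ge
\frac{1+d_2^2\,(m_b^2/m_s^2-1)}{1+m_d^2/m_s^2+m_d^2/m_b^2}>1.489,
\qquad\text{hence}\qquad \frac{m_b}{m_\tau}>1.21 .\label{btau}
\end{equation}
By Eq.~(\ref{eta}), this means $\eta<-0.37$.

\paragraph{An upper bound on $\psi$.}
From $A_d\le m_s$, $B^2+C^2\le\Sigma_\ell$ and Eq.~(\ref{btau}) we get
$D_d^2\ge m_b^2-m_s^2-\Sigma_\ell>(0.56\,m_b)^2$. Then $A_d^2D_d=\Pi_d$ gives $A_d/m_s<0.30$,
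while $A_u/m_c=0.045$. In either sector $A^2=H_{11}\ge m_2^2(1-|U_{11}|^2)$. Since $\psi$ is the
angle between the first vectors of the two bases,
\begin{equation}
\psi\le\arcsin\frac{A_u}{m_c}+\arccos|V_{ud}|+\arcsin\frac{A_d}{m_s}<0.58 .\label{psimax}
\end{equation}

\subsubsection{The PMNS matrix with degenerate right-handed neutrinos}

The best fit of Ref.~\cite{global} for normal ordering, which includes the 2026 JUNO data, is
\begin{equation}
\begin{array}{lll}
\sin^2\theta_{12}=0.3047,&\sin^2\theta_{13}=0.02218,&\sin^2\theta_{23}=0.4908,\\
\delta=1.186\,\pi,&\Delta m^2_{21}=7.465\times10^{-5}\,{\rm eV}^2,&
\Delta m^2_{31}=2.509\times10^{-3}\,{\rm eV}^2 .
\end{array}\label{nudata}
\end{equation}
Take ${\bf V}_{PMNS}$ in the standard parametrization, and put the Majorana phases in the mass
term, $\nu^T{\bf M}_\nu\nu=\sum_im_ie^{-i\gamma_i}\nu_i^2$. Then
\begin{equation}
(q,p,f)^T=(Z\oplus1)\,{\bf U}_\ell\,{\bf V}_{PMNS}\,(\nu_1,\nu_2,\nu_3)^T .\label{frame}
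\end{equation}
Call the rows of this unitary matrix $q_i$, $p_i$ and $f_i$. Here $Z$ may be any $U(2)$ matrix
with $|Z_{11}|=\cos\psi$. Indeed, its determinant can be moved into a row phase of
${\bf U}_\ell$, and $n_d$ is then defined by $G(n_d)=Z^\dagger G(n_u)$. The quarks fix only
$\psi$.

Suppose first that $\chi=0$. Then $p$ decouples in Eq.~(\ref{Mnu}) and is a mass eigenstate. It
lies within an angle $\psi+0.03<0.61$ of $\nu_\tau$, so some entry in the $\tau$ row of
${\bf V}_{PMNS}$ exceeds $0.81$ in modulus. The $3\sigma$ ranges of Ref.~\cite{global} keep all
three below $0.75$. Hence \emph{the vev's of $H_1^u$ and $H_2^u$ must have a non-real ratio}.

Now let $\chi\ne0$ and let the three neutrinos be massive. In the basis $(q,p,f)$ the inverse
mass matrix is
\begin{equation}
K_{ab}=\sum_i\frac{e^{i\gamma_i}}{m_i}\,a_ib_i,\qquad a,b\in\{q,p,f\}.
\end{equation}
Appendix~B shows that \emph{$K$ comes from Eq.~(\ref{Mnu}), for a suitable phase of $q$, if and
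only if $K_{pp}K_{pq}K_{qf}\ne0$ and}
\begin{equation}
K_{pf}=0,\qquad
\frac{S\,K_{pp}}{K_{pq}^2}\left(1-\frac{S\,K_{ff}}{K_{qf}^2}\right)
=1+\left|\frac{K_{pp}}{K_{pq}}\right|^2,\qquad
S\equiv K_{qq}-\frac{K_{pq}^2}{K_{pp}} .\label{nucond}
\end{equation}
The phase of $q$ is part of the freedom in $Z$. Thus Eqs.~(\ref{inv}), (\ref{ckm}),
(\ref{psi}) and (\ref{nucond}) are the complete conditions for the model to reproduce given
masses and mixings.

The first equation in (\ref{nucond}) bounds the lightest mass $m_k$. Let $m_{k'}$ be the next
lightest. Isolating the $k$-th term and applying the Cauchy--Schwarz inequality to the other
two gives
\begin{equation}
\frac{m_k}{m_{k'}}\ge\frac{|p_k|}{\sqrt{1-|p_k|^2}}\;\frac{|f_k|}{\sqrt{1-|f_k|^2}} .
\label{light}
\end{equation}
By continuity in the couplings and vev's, this also holds when ${\bf M}_\nu$ has a zero
eigenvalue.

\section{Numerical solution for the mixing matrices}

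The numbers below can be checked by substitution in the formulas of Section~3. No computer scan
is involved.

\subsection{CKM mixing matrix}

We take $m_b/m_\tau=1.30$ and all other inputs from Eq.~(\ref{data}). In units of $m_\tau$,
\begin{align*}
(\Sigma,E,\Pi)_d&=(1.69057,\ 9.5992\times10^{-4},\ 3.6828\times10^{-5}),\\
(\Sigma,E,\Pi)_\ell&=(1.003435,\ 3.4351\times10^{-3},\ 1.6305\times10^{-5}).
\end{align*}
The six equations (\ref{inv}) are solved by
\begin{equation}
\begin{array}{lll}
B=0.998690,& A_d=0.0066531,& D_d=0.832010,\\
C=0.0292693,& A_\ell=0.0507773,& D_\ell=0.0063240 .
\end{array}\label{sol}
\end{equation}
Eq.~(\ref{row3}) gives $d_1=0.006352$ and $d_2=0.013525$. With the measured CKM matrix,
\begin{align*}
z_1&=0.007363-0.003038\,i+0.002327\,e^{i\alpha_1}-(0.011938+0.000006\,i)\,e^{i\alpha_2},\\
z_2&=-0.038260-0.000702\,i+0.000538\,e^{i\alpha_1}+0.051671\,e^{i\alpha_2}.
\end{align*}
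For $\alpha_1=2.4393$ and $\alpha_2=-0.0743$ we find
\begin{equation}
z_1=-0.006319-0.000655\,i,\qquad z_2=0.012858-0.004192\,i .
\end{equation}
Their moduli are $0.006353$ and $0.013524$, so Eq.~(\ref{ckm}) holds up to rounding. All four
CKM parameters are therefore reproduced.

By Eq.~(\ref{rows}), the second row of ${\bf U}_u{\bf V}$ and the first row of ${\bf U}_d$ are
\[
(0.257-0.045i,\ -0.963+0.066i,\ 0.014+0.003i),\qquad(0.980+0.102i,\ 0.164-0.053i,\ 0.004).
\]
Eq.~(\ref{psi}) then gives $\sin\psi=0.1407$.

\subsection{PMNS mixing matrix}

The moduli in ${\bf U}_\ell$ are now fixed. Eqs.~(\ref{row3}) and (\ref{rows}), with $B$ and
$C$ interchanged, allow us to take
\begin{equation}
{\bf U}_\ell=\begin{pmatrix}-0.49940&0.86637&0.00001\\-0.00547&-0.00317&0.99998\\
0.86635&0.49939&0.00632\end{pmatrix}{\rm diag}(1,e^{i\varphi},1),\qquad
Z=\begin{pmatrix}e^{i\omega}\cos\psi&-e^{i\omega}\sin\psi\\ \sin\psi&\cos\psi\end{pmatrix}.
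\end{equation}
Eq.~(\ref{nucond}) does not depend on $\omega$. With the angles and phase of
Eq.~(\ref{nudata}), it is solved by
\begin{equation}
\varphi=-0.1325,\quad (m_1,m_2,m_3)=(5.230,\,10.100,\,50.36)\ {\rm meV},\quad
(\gamma_1,\gamma_2,\gamma_3)=(-0.4274,\,0,\,1.3862).\label{nusol}
\end{equation}
These masses have the splittings of Eq.~(\ref{nudata}).

To verify this, Table~\ref{comp} lists the rows of Eq.~(\ref{frame}). For $\omega=0$ they give
$K_{pf}=0$ and
\[
\begin{array}{ll}
m_2K_{pp}=0.5236+0.0715i,& m_2K_{pq}=-0.6246+0.2975i,\\
m_2K_{qq}=1.0308-0.6007i,& m_2K_{qf}=-0.4425+0.3224i,\\
m_2K_{ff}=1.2138-0.1915i,& m_2S=0.5604+0.1731i .
\end{array}
\]
Both sides of the second equation in (\ref{nucond}) equal $1.584$. The inversion formulas of
Appendix~B yield the model parameters
\begin{equation}
\begin{array}{lll}
\chi=0.4592,&\omega=2.1510,&\kappa=-0.6492+0.0400\,i,\\
\lambda=19.11\,e^{-0.1357i}\ {\rm meV},&\lambda'/\lambda=-0.5967+2.3709\,i .&
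\end{array}\label{par}
\end{equation}
A corresponding vacuum is $n_u=(0.896,\ 0.443i)$ and $n_d=(0.940-0.034i,\ -0.069+0.333i)$.

\begin{table}[ht]
\centering
\begin{tabular}{c|rrr}\hline\hline
 & $\nu_1$ & $\nu_2$ & $\nu_3$\\ \hline
$e^{-i\omega}q$ & $-0.7398+0.0704i$ & $0.3565-0.0504i$ & $0.5514-0.1191i$\\
$p$ & $0.3566+0.0591i$ & $-0.4950+0.0257i$ & $0.7895-0.0171i$\\
$f$ & $0.5614+0.0453i$ & $0.7899-0.0265i$ & $0.2398+0.0255i$\\ \hline
$x$ & $0.1635-0.1157i$ & $-0.1134-0.1956i$ & $-0.1094+0.9470i$\\
$g$ & $-0.2028-0.1226i$ & $-0.6252-0.1468i$ & $-0.2661+0.9400i$\\ \hline\hline
\end{tabular}
\caption{Components of the fields in Eq.~(\ref{Mnu}) along the neutrino mass eigenstates.}
\label{comp}
\end{table}

The solution can also be checked without Eq.~(\ref{nucond}). By Eq.~(\ref{Mnu}), the mass
matrix in the basis $\nu_i$ is $\lambda\,[p_ip_j+g_ig_j+(\lambda'/\lambda)x_ix_j]$. With
Table~\ref{comp}, the off-diagonal entries of the bracket are below $10^{-3}$ in modulus. Its
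diagonal is
\[
(0.231+0.146i,\quad 0.524+0.071i,\quad 0.830-2.501i),
\]
which reproduces the masses and phases in Eq.~(\ref{nusol}).

The superpotential (\ref{W}) thus gives the best fit (\ref{nudata}), including
$\theta_{13}=8.56^\circ$, with degenerate RHN's. At this point
\begin{equation}
\sum_im_i=65.7\ {\rm meV},\qquad
m_{\beta\beta}=\Big|\sum_im_ie^{i\gamma_i}({\bf V}_{PMNS})_{ei}^2\Big|=7.4\ {\rm meV}.
\end{equation}
The sum is slightly above the 95\% limit in $\Lambda$CDM, which has reached the minimum allowed
by oscillations. It is well below the limit of $0.166$~eV for evolving dark energy~\cite{DESI}.

These two values are not unique predictions, because we set two free phases in
Eq.~(\ref{frame}) to zero. Eq.~(\ref{light}), however, holds for all phases. For the charged
fermion solution of Section~4.1, $p$ is within an angle $0.148$ of $\nu_\tau$, and the flavour
components of $f$ have moduli $(0.8664,0.4994,0.0063)$. With the best-fit angles of
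Ref.~\cite{global} and any $\delta$, the triangle inequality gives the following.
\begin{itemize}
\item Normal ordering: $|p_1|>0.154$ and $|f_1|>0.467$, so $m_1>0.7$~meV.
\item Inverted ordering ($\sin^2\theta_{23}=0.5446$, $\sin^2\theta_{13}=0.02228$):
$|p_3|>0.549$ and $|f_3|>0.228$, so $m_3>7.5$~meV and $\sum m_i>0.108$~eV.
\end{itemize}
In neither case can the lightest neutrino be massless.

\subsection{The solution without threshold corrections}

By Eq.~(\ref{eta}), $m_b/m_\tau=1.30$ corresponds to $\eta=-0.42$. Eq.~(\ref{btau}) shows that
the renormalizable model cannot avoid a correction of about this size. The requirement
disappears if we add operators of the kind introduced in Ref.~\cite{EG},
\begin{equation}
\delta W=\frac{y_2'}{\Lambda}\,\big[(F\Phi)\cdot h^d\big]T_3
+\frac{y_3'}{\Lambda}\,(F_3\Phi)(T\cdot h^d).\label{dim5}
\end{equation}
They are invariant under $SU(5)\otimes Q_6$. Since
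$\langle\Phi\rangle\propto{\rm diag}(1,1,1,-\frac32,-\frac32)$, the entry $B$ becomes $B_0+B_1$
in ${\bf M}_d$ and $B_0-\frac32B_1$ in ${\bf M}_\ell$. The same happens to $C$.

Let $\xi=1/(1.327\times1.30)=0.580$, and choose
\begin{equation}
\frac{B_1}{B_0}=\frac{C_1}{C_0}=\frac{\xi-1}{1+\frac32\xi}=-0.225 .
\end{equation}
The two down quark entries are then $\xi$ times the lepton ones. We keep ${\bf M}_\ell$ as
before and multiply the free entries $A_d$ and $D_d$ by $\xi$. The net effect is
${\bf M}_d\to\xi\,{\bf M}_d$, which changes no mixing matrix and no mass ratio within a sector.
All of Eqs.~(\ref{data}) and (\ref{nudata}), including $m_\tau/m_b=1.327$, are then reproduced
at $\eta=0$. The general bounds of Section~3 do not apply to this extension.

\section{Outlook and Remarks}

We have reduced the flavour sector of the SUSY $SU(5)\otimes Q_6$ model to a few closed
conditions, valid for any vacuum. The $SU(5)$ relations exclude the region studied before. They
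select one where the left-handed tau belongs to the flavour doublet and $m_b>1.21\,m_\tau$. In
that region a relative phase between the vev's of $H_1^u$ and $H_2^u$ gives the measured
reactor angle and a normal spectrum. The explicit splitting of the RHN doublet is therefore
unnecessary.

The conditions are exact at tree level, but their comparison with data has limitations.
\begin{itemize}
\item Threshold corrections can reach $|\eta|\sim0.5$, but typically at large $\tan\beta$. For
$\tan\beta=10$ the rescaling (\ref{eta}) is accurate to 1\% only down to
$\eta=-0.3$~\cite{AHS}. A definite superpartner spectrum would require new high-scale inputs,
and the numbers in Eqs.~(\ref{btau}) and (\ref{sol}) would shift. The version with the
operators (\ref{dim5}) is free of this caveat.
\item We have neglected the running of the neutrino parameters.
\item The ratio $D_\ell/D_d=0.008$ needs a cancellation at the percent level in Eq.~(\ref{AD}).
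By Eq.~(\ref{Dl}), a small $D_\ell$ is unavoidable in the renormalizable model.
\item As in Ref.~\cite{GGM}, the vev's are not derived from a potential. MSSM running assumes
one light pair of Higgs doublets along these directions. This needs $Q_6$ to be broken in the
Higgs mass terms, for instance by gauge singlets as in Ref.~\cite{BKK}. We have not built that
sector or studied proton decay.
\end{itemize}

\appendix
\section{$Q_6$ invariants}

Let $R(\theta)$ be a plane rotation. The two generators of $Q_6$ act as $R(\pi/3)$ and
${\rm diag}(i,-i)$ on $2_1$, as $R(2\pi/3)$ and ${\rm diag}(1,-1)$ on $2_2$, and as $\pm1$ and
$i^n$ on $1_{\pm,n}$.

For $X,Y\sim2_2$ one has $X\cdot Y\sim1_{+,0}$ and $X\times Y\sim1_{+,2}$. The rest of the
product is a $2_2$, which no Higgs field carries.

For $H\sim2_1$, the products $(H_1\pm iH_2)(X_1\pm iX_2)$ change sign under the first
generator. Applying the second one shows that
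\[
X\cdot h=X_1H_1-X_2H_2\sim1_{-,1},\qquad X\times h=-(X_1H_2+X_2H_1)\sim1_{-,3}.
\]
The rest is a $2_1$, which no matter field carries. Finally, the coupling $10\,10\,5$ is
symmetric in flavour and $10\,10\,45$ is antisymmetric. These rules give exactly the terms of
Eq.~(\ref{W}).

After relabelling $H_1\leftrightarrow H_2$, Eq.~(\ref{W}) agrees with the superpotential of
Ref.~\cite{GGM} up to normalizations, except in one term. In those labels $N_3$ must couple to
$F_1H_1^u+F_2H_2^u$, and not to $F_1H_2^u+F_2H_1^u$. The two forms coincide in the vacuum used
there, but not in a general one.

\section{Neutrino Mass Matrix}

Put $a_1=y_1^n\langle H_3^u\rangle$, $a_2=y_2^nv_u$, $a_3=y_3^nv_u$ and
$M_3=y^m\langle Y_B\rangle$. Write $c=\cos2\chi=n_u\cdot n_u$ and $s=\sin2\chi$. From
Eq.~(\ref{chi}), $F\times n_u=cq+isp=x$. Integrating out the RHN's gives, up to an overall
sign,
\[
\nu^T{\bf M}_\nu\nu=\frac{a_1^2\,F\cdot F-2a_1a_2\,xf+a_2^2\,c\,f^2}{M_1}+\frac{a_3^2\,x^2}{M_3}.
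\]
Lagrange's identity reads $c\,F\cdot F=p^2+x^2$. Completing the square gives Eq.~(\ref{Mnu}),
with
\[
\lambda=\frac{a_1^2}{cM_1},\qquad\lambda'=\frac{a_3^2}{M_3},\qquad\kappa=-\frac{c\,a_2}{a_1}.
\]
The determinant of the Dirac matrix is proportional to $c\,a_1a_2a_3$, so all four factors are
non-zero when the three neutrinos are massive.

In the variables $(p,g,x)$ the inverse mass matrix is
${\rm diag}(1/\lambda,1/\lambda,1/\lambda')$. Since $q=(x-isp)/c$ and $f=(g-x)/\kappa$, we
obtain $K_{pf}=0$ and
\begin{equation}
K_{pp}=\frac1\lambda,\quad K_{pq}=-\frac{is}{c\lambda},\quad S=\frac1{c^2\lambda'},\quad
K_{qf}=-\frac1{c\kappa\lambda'},\quad
K_{ff}=\frac1{\kappa^2}\Big(\frac1\lambda+\frac1{\lambda'}\Big).\label{K}
\end{equation}
Hence $1-SK_{ff}/K_{qf}^2=-\lambda'/\lambda$ and $SK_{pp}/K_{pq}^2=-\lambda/(s^2\lambda')$.
Both sides of the second equation in (\ref{nucond}) equal $1/s^2$. This proves necessity.

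Conversely, let $K$ satisfy Eq.~(\ref{nucond}), which forces $S\ne0$. The conditions are
invariant under a rephasing of $q$, so we may choose that phase to make $iK_{pq}/K_{pp}$
positive. Define
\begin{equation}
\tan2\chi=\frac{iK_{pq}}{K_{pp}},\qquad\lambda=\frac1{K_{pp}},\qquad
\lambda'=\frac1{c^2S},\qquad\kappa=-\frac{cS}{K_{qf}} .
\end{equation}
The first four relations in Eq.~(\ref{K}) hold by construction. The second equation in
(\ref{nucond}) is linear in $K_{ff}$ with a non-zero coefficient, so it forces the fifth. This
proves sufficiency.

\end{document}
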